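\documentclass{llncs}
\usepackage{amsmath,amsfonts}

\newcommand{\opt}{{\sf opt}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\FF}{{\cal F}}

\begin{document}

\title{Short Proofs for Networks with Minimum Number of Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\sf Steiner Tree with Minimum Number of Steiner Points} ({\sf ST-MSP}) problem
we add as few points as possible to a set of terminals in a normed space so that the
unit-disk graph becomes connected. Let $\Delta$ be the largest size of a subset of the unit ball
whose pairwise distances exceed $1$. Cohen and Nutov proved the approximation ratio
$1+\ln(\Delta-1)+\epsilon$. We give a short self-contained proof, which uses only a count of
connected components and one random cutting of a depth-first search tree.

Their preprint also states that for requirements in $\{0,1,2\}$ the cut-LP on the terminals has value
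at most $\Delta/2$ times the optimum. We show that this is false as stated: the exact factor is $\Delta$.
The factor $\Delta/2$, and with it a $\Delta$-approximation, does hold when parallel links are allowed,
and for Steiner forests. One short argument gives all these upper bounds.
\end{abstract}

\section{Introduction}

\subsection{Problems considered}

Two wireless devices can communicate when they are close enough, and distant devices can be
linked through relays. We want to meet given connectivity requirements with few relays.

Throughout, $M \neq \{0\}$ is a normed space and $d(u,v)=\|u-v\|$. We write $\Delta$ for the largest size of a
subset of the closed unit ball whose pairwise distances exceed $1$, and we treat $\Delta$ as a constant.
Always $\Delta \geq 2$, and $\Delta=5$ in the Euclidean plane.

\begin{definition}
For a finite $X \subseteq M$ and an integer $i \geq 1$, let $G_i(X)$ be the graph on $X$ in which two points
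are adjacent if their distance is at most $i$. We call $G_1(X)$ the {\em unit-disk graph} of $X$.
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Steiner Tree with Minimum Number of Steiner Points} ({\sf ST-MSP}) \\
{\em Instance:} A finite set $R \subseteq M$ of terminals. \\
{\em Objective:} Find a smallest $S \subseteq M$ for which $G_1(R \cup S)$ is connected.
\end{minipage}}
\end{center}

\begin{definition}
Fix a set $B \subseteq R$ of {\em unstable} terminals and a requirement $r_{uv}$ for each pair of terminals.
A multigraph on $R \cup S$ is {\em feasible} if every pair $u,v \in R$ is joined by $r_{uv}$ paths that share
no edge and no internal node from $Q=B \cup S$.
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Survivable Network with Minimum Number of Steiner Points} ({\sf SN-MSP}) \\
{\em Instance:} Finite sets $B \subseteq R \subseteq M$ and requirements $r_{uv} \in \{0,1,2\}$. \\
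{\em Objective:} Find a smallest $S \subseteq M$ for which $G_1(R \cup S)$ is feasible.
\end{minipage}}
\end{center}

This is the problem of \cite{CN}, and we refer to it as the {\em simple model}.
In the {\em parallel model} an edge of the unit-disk graph may be taken in several copies.
The optimal value of an instance is denoted by $\opt$.
We keep two conventions of \cite{CN}: different points may share a location, and the diameter of $R$
is polynomial in $|R|$.

\subsection{Previous work and our results}

M\u{a}ndoiu and Zelikovsky \cite{MZ} showed that subdividing the edges of a minimum spanning tree
gives ratio $\Delta-1$ for {\sf ST-MSP}. Connecting small groups of terminals optimally led to the ratios
$2.5+\epsilon$ in the plane \cite{CDWX} and $\lfloor(\Delta+1)/2\rfloor+1+\epsilon$ in general \cite{NY},
and then to the following theorem. Our main purpose is to give it a short proof.

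\begin{theorem}[Cohen and Nutov \cite{CN,CN2}] \label{t:main1}
Suppose that $\Delta$ is constant and that {\sf ST-MSP} is solvable in polynomial time for each fixed number
of terminals. Then for every fixed $\epsilon>0$, {\sf ST-MSP} can be approximated in polynomial time within
$1+\ln(\Delta-1)+\epsilon$.
\end{theorem}

The hypothesis holds in the Euclidean plane (see \cite{CDHLWX}, and \cite{WS} for a recent exact algorithm),
so the ratio there is $1+\ln 4+\epsilon<2.3863+\epsilon$. For the plane, Calinescu and Wang \cite{CW} later
obtained a smaller ratio with an algorithm that uses iterative randomized rounding.

The proof in \cite{CN} imports the bound of \cite{MZ}, the low-degree spanning trees of Robins and
Salowe \cite{RS}, and a tree partition of Du and Zhang \cite{DZ}. To apply the partition, it converts node
costs to edge costs, makes the tree binary, and builds a system of edge-disjoint paths that also pays for the
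conversion. A later decomposition for a related node-weighted problem \cite{AHS} passes through binary trees as well.

Our proof imports none of these results and needs none of these transformations.
A depth-first search tree has bounded degree automatically. We cut this tree as it stands and reconnect
the pieces along random downward paths, so that the overhead is a geometric series.
The rest of the proof counts connected components, with no spanning tree exchange arguments.

Several ideas are borrowed. As in \cite{CN}, the algorithm is Zelikovsky's relative greedy method \cite{Z},
and its analysis is the usual one for submodular covering \cite{W}. Our potential is the cost of a minimum
spanning tree, written in a standard way as a sum of component counts (see, e.g., \cite{CRT}).
Lemma~\ref{l:start} is the bound of \cite{MZ}; inserting the Steiner points one at a time is their idea,
but we analyze an insertion directly. Cutting a tree at every $h$th level comes from \cite{DZ,BD}, and random
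downward paths appear in the witness trees of \cite{BGRS}.

We now turn to {\sf SN-MSP}. Kashyap, Khuller, and Shayman \cite{KKS} gave ratio $2\Delta$ for
$2$-connectivity, and Calinescu \cite{C} improved this to $\Delta$ for node-connectivity.
These algorithms work in the following graph.

\begin{definition}
The multigraph $K_R$ has two edges between any two terminals $u,v$, each of cost
$\max\{\lceil d(u,v) \rceil-1,0\}$. There is one exception: in the simple model, if $d(u,v) \leq 1$ then
the second edge costs $1$.
\end{definition}

Subdividing each edge by as many points as it costs turns a feasible subgraph of $K_R$ into a solution
whose size is the cost of the subgraph. Let $\tau^*$ be the value of the cut-LP of $K_R$
(see Section~\ref{s:main2}), and let $\alpha^*=\sup \tau^*/\opt$ over the instances with
$\opt>0$.\footnote{The definition in \cite{CN} displays the reciprocal, but this is the ratio used there.}
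Theorem~2 of \cite{CN} states that $\alpha^*=\Delta/2$ in the simple model, and deduces ratio $\Delta$.
That equality is false. The correct statement is as follows.

\begin{theorem} \label{t:main2}
For requirements in $\{0,1,2\}$ we have $\alpha^*=\Delta/2$ in the parallel model and $\alpha^*=\Delta$
in the simple model, and {\sf SN-MSP} can be approximated within $\Delta$ and $2\Delta$, respectively.
The bound $\tau^* \leq \frac{\Delta}{2}\opt$ and the ratio $\Delta$ also hold in the simple model
if all requirements are in $\{0,1\}$, or if all distances between terminals exceed $1$.
\end{theorem}

We neither prove nor refute the existence of a $\Delta$-approximation for all $\{0,1,2\}$ instances of the
simple model. The abstract of the journal version \cite{CN2} announces ratio $\Delta$ only for Steiner forests
and for $2$-connectivity.

Section~\ref{s:main1} proves Theorem~\ref{t:main1}, and Section~\ref{s:main2} proves Theorem~\ref{t:main2}.
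The two proofs share only Lemma~\ref{l:geo}.

\section{Proof of Theorem~\ref{t:main1}} \label{s:main1}

We begin with a standard geometric observation, cf.\ \cite{RS}.

\begin{lemma} \label{l:geo}
Let $s \in M$ and $N \subseteq M$. If $d(a,b)>\max\{d(s,a),d(s,b)\}$ for any two members $a,b$ of $N$,
then $|N| \leq \Delta$.
\end{lemma}
\begin{proof}
Assume that $s=0$ and $|N| \geq 2$, so $0 \notin N$. Put $\bar a=a/\|a\|$.
If $a,b$ are two members with $\|a\| \geq \|b\|$, then
$\|a\|<\|a-b\| \leq (\|a\|-\|b\|)+\|b\| \cdot \|\bar a-\bar b\|$.
Hence the unit vectors $\bar a$, $a \in N$, have pairwise distances larger than $1$.
\qed
\end{proof}

For $A \subseteq R$ let $S_A$ be an optimal solution for the terminal set $A$, and let $c(A)=|S_A|$.
For a family $\JJ$ of subsets of $R$, let $G_i(R)+\JJ$ be obtained from $G_i(R)$ by making each member of $\JJ$
a clique. Writing $\kappa$ for the number of connected components, define the {\em potential}
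$$
\Phi(\JJ)=\sum_{i \geq 1} \bigl(\kappa(G_i(R)+\JJ)-1\bigr) \ .
$$
The terms vanish once $i$ reaches the diameter of $R$. The next two lemmas are proved in
Sections \ref{s:start} and \ref{s:cut}.

\begin{lemma} \label{l:start}
$\Phi(\emptyset) \leq (\Delta-1)\,\opt$.
\end{lemma}

\begin{lemma} \label{l:cut}
For every integer $h \geq 1$ there is a connected hypergraph $(R,\FF)$ whose hyperedges have size at most
$\Delta^h+1$ and satisfy $\sum_{A \in \FF} c(A) \leq (1+2/h)\,\opt$.
\end{lemma}

Fix $h$. Given $\JJ$, the {\em gain} of a set $A$ is $g(A)=\Phi(\JJ)-\Phi(\JJ \cup \{A\})$.
Its {\em price} is $c(A)/g(A)$, or $\infty$ if $g(A)=0$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\bf Greedy Algorithm} \\
{\em Initialization:} $\JJ \gets \emptyset$. \\
{\em While} $\Phi(\JJ)>0$: add to $\JJ$ a set of at most $\Delta^h+1$ terminals of least price. \\
{\em Return} $\bigcup_{A \in \JJ} S_A$.
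\end{minipage}}
\end{center}

If $\opt=0$ the algorithm returns $\emptyset$, so assume that $\tau=(1+2/h)\,\opt$ is positive.
Consider an iteration that starts with potential $\varphi>0$.

{\em The least price is at most $1$.}
Let $u,v$ be a closest pair of terminals in different components of $G_1(R)+\JJ$.
All the graphs $G_i(R)+\JJ$ with $i<d(u,v)$ have the same components, so
$g(\{u,v\}) \geq \lceil d(u,v) \rceil-1>0$. This many evenly spaced points connect $u$ to $v$.

{\em The least price is at most $\tau/\varphi$.}
Making $A$ a clique lowers $\kappa$ by the number of components that $A$ meets, minus one.
Hence the gain of $A$ cannot grow when other sets are added before it.
Adding the whole family $\FF$ of Lemma~\ref{l:cut} brings the potential to $0$.
Thus $\sum_{A \in \FF} g(A) \geq \varphi$, while $\sum_{A \in \FF} c(A) \leq \tau$.

The potential is a polynomially bounded integer that drops in every iteration, and the polynomially many
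sets $S_A$ are computable by hypothesis. So the running time is polynomial.
At the end $G_1(R)+\JJ$ is connected, so the output is a solution.
An iteration that lowers the potential from $\varphi$ to $\varphi'$ adds at most
$(\varphi-\varphi')\min\{1,\tau/\varphi\} \leq \int_{\varphi'}^{\varphi}\min\{1,\tau/x\}\,dx$ points.
By Lemma~\ref{l:start} we have $\Phi(\emptyset) \leq (\Delta-1)\tau$, so the output has size at most
$$
\int_0^{(\Delta-1)\tau} \min\{1,\tau/x\}\,dx=\Bigl(1+\frac{2}{h}\Bigr)\bigl(1+\ln(\Delta-1)\bigr)\,\opt \ .
$$
Choosing $h \geq 2(1+\ln(\Delta-1))/\epsilon$ gives Theorem~\ref{t:main1}.

\subsection{Proof of Lemma~\ref{l:start}} \label{s:start}

Let $S$ be an optimal solution. Starting from $X=R$, insert the points of $S$ one at a time, so that each new
point $s$ is within distance $1$ of some point $p$ already in $X$.
The sum $\sum_{i \geq 1}(\kappa(G_i(X))-1)$ goes from $\Phi(\emptyset)$ to $0$.
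We show that one insertion lowers it by at most $\Delta-1$.

For $i \geq 1$, consider the components of $G_i(X)$ that avoid $p$ and contain a point within distance $i$ of $s$.
Form $N_i$ by picking one such point from each of them.
Inserting $s$ merges exactly these components with the component of $p$, so the sum drops by
$\sum_{i \geq 1}|N_i|$.

Put $N_0=\{p\}$, and take two different picks $a \in N_i$ and $b \in N_j$ with $j \leq i$.
They lie in different components of $G_i(X)$. For $j=i$ this holds by construction, and for $j<i$ it holds because
$d(b,p) \leq j+1 \leq i$ puts $b$ in the component of $p$. Hence
$d(a,b)>i \geq \max\{d(s,a),d(s,b)\}$.
So the sets $N_i$ are disjoint, and Lemma~\ref{l:geo} gives $1+\sum_{i \geq 1}|N_i| \leq \Delta$.
\qed

\subsection{Proof of Lemma~\ref{l:cut}} \label{s:cut}

Let $S$ be an optimal solution, and let $T$ be a depth-first search tree of $G_1(R \cup S)$ rooted at a terminal.
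In such a tree the children of a node are pairwise non-adjacent, so there are at most $\Delta$ of them.
By optimality, every leaf is a terminal.
A {\em fork} is a node of $S$ with at least two children, and its {\em level} is the number of forks
strictly above it. Make the following independent random choices.
\begin{itemize}
\item
Choose $j \in \{0,\ldots,h-1\}$ uniformly. {\em Mark} all terminals, and all forks whose level is $j$ modulo $h$.
\item
Let each node of $S$ point to a uniformly random child. For a node $u$, let $P_u$ be the path that follows the
pointers from $u$ until it reaches a terminal $t(u)$. In particular, $t(u)=u$ for $u \in R$.
\end{itemize}

For a marked node $v$, let $T_v$ be the subtree that starts at $v$ and stops at the next marked node on every
downward path. Let $L_v$ be the set of these next marked nodes. The family $\FF$ consists of the sets
$$
A_v=\{t(u): u \in L_v \cup \{v\}\} \ , \qquad v \mbox{ marked.}
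$$

{\em Size.}
The forks strictly inside a path from $v$ to $L_v$ are unmarked and have consecutive levels, so there are at most
$h-1$ of them. Counting $v$, the tree $T_v$ branches at most $h$ times along the path. Thus $|L_v| \leq \Delta^h$.

{\em Connectivity.}
Every marked $u$ other than the root lies in $L_v$ for exactly one $v$, the nearest marked node above it,
and $t(u),t(v) \in A_v$. By induction on depth, $\FF$ connects every $t(u)$, and so every terminal, to the root.

{\em Cost.}
The union of $T_v$ and the paths $P_u$, $u \in L_v$, is a tree whose set of terminals is exactly $A_v$.
(If $v \in S$ then $P_v$ passes through some $u \in L_v$, so $t(v)=t(u)$.)
Hence $c(A_v)$ is at most the number of nodes of $S$ in this tree.
The node sets $T_v \setminus L_v$ are disjoint, and therefore
$$
\sum_{A \in \FF} c(A) \ \leq \ |S|+\sum_{u \text{ a marked fork}} |P_u \cap S| \ .
$$
Fix $s \in S$, and let $u_0,u_1,\ldots$ be the forks on the path from $s$ to the root, in this order
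(possibly $u_0=s$). If $s \in P_{u_i}$ then all of $u_1,\ldots,u_i$ point towards $s$, which has probability at
most $2^{-i}$. Independently, $u_i$ is marked with probability $1/h$.
So the expected contribution of $s$ to the last sum is at most $\sum_{i \geq 0} 2^{-i}/h=2/h$,
and some outcome has total cost at most $(1+2/h)|S|$.
\qed

\medskip

This completes the proof of Theorem~\ref{t:main1}.

\section{Proof of Theorem~\ref{t:main2}} \label{s:main2}

The cut-LP has a variable $0 \leq x_e \leq 1$ for each edge $e$ of $K_R$, and $\tau^*$ is the least cost of a
vector $x$ such that
\begin{equation} \label{e:lp}
x(X,Y) \geq r_{uv}-|Z|
\end{equation}
whenever $X,Y,Z$ partition $R$, $Z \subseteq B$, $u \in X$, and $v \in Y$.
Here $x(X,Y)$ is the total value of the edges between $X$ and $Y$.

\paragraph{Lower bounds.}
Take $\Delta$ locations in a unit ball with pairwise distances larger than $1$.
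First put one terminal at each location and let $r \equiv 1$. The center of the ball is an optimal solution.
Every terminal needs $x$-degree at least $1$ and every edge costs $1$, so $\tau^* \geq \Delta/2$ in both models.

Next, in the simple model, put two terminals $a_i,b_i$ at the $i$th location.
Let $r_{a_ib_i}=2$, and let all other requirements be $0$.
The center $s$ is again an optimal solution, because of the triangles $sa_ib_i$.
Each of the $2\Delta$ terminals needs $x$-degree at least $2$ and has only one edge of cost $0$.
Hence $\tau^* \geq \Delta$, while $\opt=1$.
Coinciding terminals are not essential: on the real line one can take the pairs $\{-1,-0.9\}$ and $\{0.9,1\}$.

In this example $s$ must have degree $2\Delta$, so it refutes both Theorem~2 of \cite{CN} and the degree bound
in Theorem~6 there. The proof of that bound replaces an edge $sa$ by an edge $ab$, which is impossible in a
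simple graph that already contains $ab$.

\paragraph{Upper bounds.}
A feasible multigraph is {\em minimal} if deleting any edge makes it infeasible.
A {\em network} for a solution $S$ is a feasible multigraph on $R \cup S$ whose edges have length at most $1$;
in the simple model it must have no parallel edges. We prove the following two lemmas in Section~\ref{s:net}.

\begin{lemma} \label{l:deg}
Every solution $S$ has a minimal network in which the nodes of $S$ have degree at most $\Delta$ in the parallel
model, and at most $2\Delta$ in the simple model.
\end{lemma}

\begin{lemma} \label{l:half}
In either model, every minimal network $G$ for $S$ satisfies $\tau^* \leq \frac12 \sum_{s \in S}\deg_G(s)$.
\end{lemma}

These give the two values of $\alpha^*$. In the two special cases of the theorem, the network obtained in the
parallel model has no parallel edges, so it serves in the simple model too.
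Indeed, if $r \leq 1$ it is a forest. If no two terminals are adjacent, then every edge has an end in $S$ and
Lemma~\ref{l:min}(iii) below applies.

\paragraph{Rounding.}
It remains to find a feasible subgraph of $K_R$ of cost at most $2\tau^*$.
Fleischer, Jain, and Williamson \cite{FJW} proved the following. For any graph with non-negative edge costs and
node-connectivity requirements in $\{0,1,2\}$ (that is, all nodes are unstable), one can compute in polynomial
time a feasible subgraph of cost at most twice the value of its cut-LP.

An arbitrary set $B$ reduces to this case. Replace each edge $e=uv$ by a path $u,u_e,v_e,v$ whose middle edge has
the cost of $e$, and for each $v \notin B$ join the nodes $v_e$ pairwise. All edges except the middle ones cost $0$.
Internally disjoint paths in the new graph give paths in $K_R$ that share no edge and no internal node of $B$.
Conversely, by the max-flow min-cut theorem, (\ref{e:lp}) says that there is a $uv$-flow of value $r_{uv}$ with edge
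capacities $x$ and unit capacities on $B \setminus \{u,v\}$.
Route it in the new graph, bypassing each internal node $w \notin B$ by the edges $w_ew_f$.
Then every internal node carries at most one unit, so the new LP has value at most $\tau^*$.

\subsection{Proof of Lemmas \ref{l:deg} and \ref{l:half}} \label{s:net}

By Menger's Theorem, a multigraph is feasible exactly when every pair with $r_{uv} \geq 1$ is connected, and every
pair with $r_{uv}=2$ stays connected after the {\em failure} (deletion) of one edge or of one node of
$Q \setminus \{u,v\}$. The following lemma takes the place of the block, ear, and biset arguments of \cite{C,CN}.
It is in the spirit of the delete-or-contract lemma for element-connectivity \cite{CK}.

\begin{lemma} \label{l:min}
Let $e=pq$ be an edge of a minimal feasible multigraph $G$.
\begin{itemize}
\item[{\em (i)}]
$G-e$ does not contain two $pq$-paths that share no edge and no internal node.
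\item[{\em (ii)}]
If $r_{uv}=2$ and $p,q \in Q \setminus \{u,v\}$, then $G-\{p,q\}$ contains a $uv$-path.
\item[{\em (iii)}]
If $p \in S$, then no edge is parallel to $e$.
\item[{\em (iv)}]
If $p,q \in S$, then $G/e$, with its new node placed in $S$, is feasible and minimal.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that it does. A failure of $p$ or $q$ removes $e$ anyway, and any other failure leaves one of the two
paths to replace $e$. So $G-e$ is feasible, a contradiction.

(ii) Otherwise $u$ and $v$ lie in different components of $G-\{p,q\}$. Neither $p$ nor $q$ alone separates $u$
from $v$, so each of these two components is adjacent to both $p$ and $q$. This contradicts (i).

(iii) A parallel edge $e'$ can replace $e$ unless $e'$ fails, and in that case we can use a path in $G-p$.
So $G-e$ would be feasible.

(iv) By (ii), $G/e$ survives the failure of the new node, and it survives the other failures because $G$ does.
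If $G/e-f$ is feasible for some edge $f$, then so is $G-f$: when $p$, $q$, or $e$ fails, use a path that avoids the
new node, and otherwise expand the new node back into $e$. Hence $G/e$ is minimal.
\qed
\end{proof}

\paragraph{Proof of Lemma~\ref{l:deg}.}
We use the shortening argument of \cite{RS,C,CN}.
The claim depends only on the unit-disk graph, which does not change if we shrink $R \cup S$ slightly and then
perturb it by a sufficiently small amount. So assume that all distances are positive and distinct.
(To break a tie between two pairs, move a point that lies in only one of them directly away from its partner.)

Let $G$ be a network of least total length; it is minimal. Suppose that $s \in S$ violates the degree bound.
In the parallel model, $s$ has $\Delta+1$ different neighbors, by (iii).
In the simple model, the neighbors of $s$ induce a subgraph of $G$ of maximum degree at most $1$, by (i),
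so some $\Delta+1$ of them are pairwise non-adjacent in $G$.
In both cases, Lemma~\ref{l:geo} and the absence of ties give $a,b$ among these $\Delta+1$ neighbors with
$d(a,b)<d(s,a) \leq 1$.

Delete $sa$ and add a new edge $ab$. The result is shorter than $G$ and is allowed in the model.
It is also feasible. The path $s,b,a$ can replace $sa$ unless the failure is $sb$, the new edge, or $b$.
In the first two cases use a path in $G-s$. In the third use a path in $G-\{s,b\}$, which exists by (ii).
This contradicts the choice of $G$.
\qed

\paragraph{Proof of Lemma~\ref{l:half}.}
Contract the edges inside $S$ one at a time. By (iii) and (iv) we obtain a minimal feasible multigraph $G^*$
in which each component $C$ of $G[S]$ is a single node, joined to each terminal by at most one edge.

As in \cite{KKS,CN}, we turn each $C$ that is adjacent to at least two terminals into a cycle.
Double the edges of $G$ that have an end in $C$, and take an Euler tour.
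It visits each $s \in C$ exactly $\deg_G(s)$ times and each adjacent terminal exactly once, so it arranges these
terminals in a cycle $D_C$, possibly of length $2$.
If the tour makes $m \geq 1$ visits to $C$ between consecutive terminals $a,b$, then $d(a,b) \leq m+1$,
and both $ab$-edges of $K_R$ cost at most $m$.

Give each pair of terminals weight $1$ for every edge of $G$ between them, and weight $1/2$ for every edge between
them in the cycles $D_C$. Define $x$ by pouring this weight into the two edges of the pair, the cheaper one first.
Weight in excess of $2$ is discarded, which is harmless since $r \leq 2$.
The weight that comes from edges of $G$ is placed at no cost, so $x$ costs at most
$\frac12\sum_{s \in S}\deg_G(s)$.

Consider a constraint (\ref{e:lp}) with $|Z|<r_{uv}$. A {\em crossing} is an edge of $G^*$ between $X$ and $Y$,
or a node $C$ of $G^*$ adjacent to both. Every $uv$-path in $G^*-Z$ uses a crossing, so there are at least
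$r_{uv}-|Z|$ crossings. A crossing edge puts weight $1$ between $X$ and $Y$.
A crossing node $C$ with no neighbor in $Z$ puts at least as much, since $D_C$ then has at least two edges
between $X$ and $Y$.

The remaining case is that some crossing node $C$ has a neighbor $z \in Z$. Then $Z=\{z\}$ and $r_{uv}=2$,
and we need weight $1$. By (ii), applied to the edge $Cz$ of $G^*$, there is a second crossing.
Every crossing puts weight at least $1/2$ between $X$ and $Y$, since a cycle stays connected when $z$ is deleted.
So (\ref{e:lp}) holds.
\qed

\medskip

This completes the proof of Theorem~\ref{t:main2}.

\section{Conclusions}

The ratio $1+\ln(\Delta-1)+\epsilon$ for {\sf ST-MSP} follows from counting components at all integer radii and
cutting a depth-first search tree at random. For requirements in $\{0,1,2\}$, the worst ratio between the cut-LP
and the optimum is $\Delta/2$ with parallel links and $\Delta$ without them.
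Our results leave open whether ratio $\Delta$ can be achieved for all such instances without parallel links.

\end{document}
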